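\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\lk}{lk}

\title{Counting Polynomial, Rational and Fourier Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many different knots can polynomials of degree \(d\) trace out?  We show
that the number is \(d^{(3+o(1))d}\).  For real rational curves in projective
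space it is \(d^{(4+o(1))d}\), and for trigonometric polynomials it is
\(d^{(6+o(1))d}\).  In all three models, each coefficient is worth one factor
of \(d\).  This settles the asymptotic form of Hilbert's sixteenth problem for
rational space curves, including the leading constant in the exponent.  The
upper bound regards the discriminant as one wall moving in a two-parameter
family, which halves the exponent given by the Milnor--Thom estimate.  The
lower bound stores almost all the coefficients in a satellite knot and reads
them back from linking numbers in a branched cover.
\end{abstract}

\section{Introduction}

There are three classical ways to parametrize a knot by finitely many
coefficients.  A \emph{polynomial knot} is a polynomial embedding
\(\R\to\R^3\), closed up at the point at infinity of \(S^3\).  A
\emph{rational knot} is a smooth embedding \(\RP^1\to\RP^3\) given by four real
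binary forms of equal degree.  A \emph{Fourier knot} is a smooth embedding
\(\R/2\pi\Z\to\R^3\) given by three trigonometric polynomials.  Write
\(\Pcal_d\), \(\Rcal_d\) and \(\Fcal_d\) for the respective sets of unoriented
ambient isotopy types that occur in degree at most \(d\).

Every tame knot in \(S^3\) has a polynomial representative \cite{Shastri} and a
Fourier representative \cite{Trautwein,Kauffman}.  Spaces of polynomial knots
are the finite-dimensional models in Vassiliev's theory, and have been studied
degree by degree \cite{Vassiliev,DurfeeOShea}.  The isotopy classification of
real algebraic knots is the spatial version of Hilbert's sixteenth problem.  It
was carried out for rational curves through degree five by Bj\"orklund
\cite{Bjorklund}, and in degree six by Mikhalkin--Orevkov
\cite{MikhalkinOrevkov}.  In large degree one asks instead how fast the number
of types grows.  Orevkov--Kharlamov studied this question for plane curves and
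showed that the number of isotopy types is \(\exp(\Theta(d^2))\)
\cite{OrevkovKharlamov}.

We answer the growth question for the three spatial families.  The results are:
\begin{itemize}
    \item in each coefficient space, of dimension \(D\), the complement of the
    discriminant has at most \((Ad)^D\) chambers, with \(A\) absolute;
    \item this is sharp in the exponent even after passing to knot types:
    \[
        |\Pcal_d|=d^{(3+o(1))d},\qquad
        |\Rcal_d|=d^{(4+o(1))d},\qquad
        |\Fcal_d|=d^{(6+o(1))d};
    \]
    \item the lower bounds are attained by satellite knots, lying in an affine
    chart in the rational case; and
    \item the minimal degrees in the different models differ by linear amounts.
    For instance, almost every knot in \(\Pcal_d\) needs degree at least
    \((3-o(1))d\) if it is to be drawn over a Chebyshev diagram.
\end{itemize}

Standard arguments leave a wide gap.  A curve of degree \(d\) has a diagram with
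\(O(d^2)\) crossings, which bounds the number of types by \(\exp(O(d^2))\)
\cite{Welsh}.  The discriminant lies in a hypersurface of degree \(O(d^2)\), so
the Milnor--Thom estimate \cite{Milnor} improves this to \((Ad^2)^D\).  That
gives the constants \(6,8,12\) in place of \(3,4,6\).  From below, two-bridge
knots have polynomial degree linear in their crossing number
\cite{KoseleffPeckerBridge}, which gives exponentially many types.  We know of
no earlier determination of the leading term of \(\log|\Pcal_d|\),
\(\log|\Rcal_d|\) or \(\log|\Fcal_d|\).

The closest previous result concerns polygons.  Kolpakov--Rivin place the number
of knots with \(N\) sticks between \(N^{(2/3+o(1))N}\) and \(N^{(3+o(1))N}\)
\cite{KolpakovRivin}.  Their discriminant lies in a union of \(O(N^2)\) walls of
bounded degree, so estimates of Warren's type \cite{Warren} save a factorial of
the dimension.  Our discriminants have no such decomposition.  We obtain the
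same saving from the symmetry of a Lagrange multiplier system.

The lower bound also has antecedents.  Malyutin--Stupakov used satellite knots
to produce factorially many knots of bounded arc index
\cite{MalyutinStupakov}.  Locating many variable objects against a smaller
supply of fixed ones is the usual way to show that a sign-pattern bound is
sharp; see \cite{Sauermann}.  Linking numbers between lifts of a knot are
classical invariants; compare \cite{KojimaYamasaki,Schneiderman}.  What we add
is a construction that combines these ideas while wasting only \(o(d)\) of the
degree.

\section{Coefficient spaces and their chambers}

Put \(\T=\R/2\pi\Z\).  For each family we define a coefficient space \(\R^D\)
and a function \(\Phi\ge0\) on \(\R^D\times\T^2\) that detects singular curves.

For a quadruple of binary forms of degree \(d\), let \(f(s)\in\R^4\) be its
value at \((\cos s,\sin s)\).  Here \(D=4d+4\), and we set
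\[
    \Phi(f;s,t)=\left\|\frac{f(s)\wedge f(t)}{\sin(s-t)}\right\|^2 .
\]
The quotient is a trigonometric polynomial, equal to \(f'(s)\wedge f(s)\) on the
diagonal.  Thus \(\Phi(f;\cdot)>0\) exactly when \(f\) has no real zero and
defines a smooth embedding \(\RP^1\to\RP^3\).

For a triple \(f\) of trigonometric polynomials of degree at most \(d\), we have
\(D=6d+3\).  The vector \((1,f(2s))\) is a quadruple of forms of degree \(2d\)
in \((\cos s,\sin s)\), and we use the preceding formula.

For a triple \(f\) of ordinary polynomials we take \(d\) odd, and \(D=3d+3\).
Homogenize the divided difference \((f(x)-f(y))/(x-y)\) to a vector-valued form
\(H(x,y,z)\) of degree \(d-1\), and set
\[
    \Phi(f;s,t)=\|H(\cos s\cos t,\ \cos s\sin t,\ \sin s)\|^2 .
\]
On \(z=0\), the form \(H\) is the coefficient of \(x^d\) in \(f\) times
\((x^d-y^d)/(x-y)\).  The latter has no nontrivial real zero, because \(d\) is
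odd.  Hence \(\Phi(f;\cdot)>0\) exactly when \(f\) is an embedding of degree
exactly \(d\).

In every case \(\Phi\) has degree at most four in the coefficients, and
trigonometric degree at most \(4d\) in each angle.  A \emph{chamber} is a
connected component of the open set
\[
    U=\{c\in\R^D:\Phi(c,x)>0\text{ for all }x\in\T^2\}.
\]

\begin{lemma}[Generic perturbations]\label{lem:generic}
If \(f:\R\to\R^3\) is polynomial, then \(f(x)+xv\) is an embedding for almost
every \(v\in\R^3\).  If \(P:\T\to\R^3\) and \(Q:\T\to(0,\infty)\) are
trigonometric polynomials, then \((P+v_0+v_1\cos\theta+v_2\sin\theta)/Q\) is an
embedding for almost every \((v_0,v_1,v_2)\in\R^9\).
\end{lemma}

\begin{proof}
The maps \(x\mapsto x\) and \(\theta\mapsto(1,\cos\theta,\sin\theta)/Q(\theta)\)
are injective immersions.  So a double point at two given parameters, or a zero
derivative at one, imposes three independent affine conditions on the
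perturbation.  There are at most two parameters to vary, and Sard's theorem
applies.
\end{proof}

\begin{proposition}[Chambers bound knot types]\label{prop:chambers}
In each family, all curves in one chamber have the same knot type.  For odd
\(d\), every member of \(\Pcal_d\) occurs in a chamber of degree \(d\).
\end{proposition}

\begin{proof}
For rational and Fourier knots this is the isotopy extension theorem.  For a
nonconstant polynomial \(f\) there is an \(X\) such that
\begin{equation}\label{eq:radial}
    x\,\frac{d}{dx}\|f(x)\|^2>0\qquad(|x|\ge X).
\end{equation}
Every sphere about the origin of radius greater than \(\max_{|x|\le X}\|f\|\)
then meets the curve transversally at two parameter values.  If \(f\) is an
embedding, its part outside such a sphere closes up to an unknotted arc, so the
arc inside determines the knot type.  Therefore the type is shared by all
embeddings that satisfy \eqref{eq:radial} with the same \(X\) and are
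\(C^1\)-close to \(f\) on a long enough compact interval.  On \(U\) the leading
coefficient is nonzero, so \(X\) can be chosen locally uniformly.  This proves
the first assertion.

Suppose next that \(f\) is an embedding of degree \(k\), and let \(v\) be a unit
vector orthogonal to its leading coefficient.  Then
\[
    \|f+\varepsilon x^{k+1}v\|^2
    =\|f\|^2+2\varepsilon x^{k+1}\langle f,v\rangle+\varepsilon^2x^{2k+2},
\]
and the middle term has degree at most \(2k\).  Thus \eqref{eq:radial} holds
with one \(X\) for all small \(\varepsilon\).  After a further small
perturbation from Lemma~\ref{lem:generic}, we get an embedding of degree
\(k+1\) and of the same type.  Repeat until the degree is \(d\).
\end{proof}

\section{A moving-wall upper bound}

\begin{theorem}[Chambers of a moving wall]\label{thm:wall}
Let \(\Phi:\R^D\times\T^2\to\R\) be a polynomial of degree at most four in
\(c\in\R^D\), whose coefficients are trigonometric polynomials of degree at most
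\(\Delta\) in each angle.  If \(\Delta\ge D+1\), then
\(U=\{c:\Phi(c,\cdot)>0\}\) has at most
\[
    (D+1)\,2^{8D}\,\frac{(4\Delta)^{2D}}{D!}
\]
connected components.
\end{theorem}

\begin{proof}
Take finitely many components \(U_1,U_2,\ldots\), a point \(c_i\) in each, and
\(\varepsilon>0\) with \(\Phi(c_i,\cdot)>\varepsilon\) for all \(i\).  We bound
the number of components taken.

We first put the wall in general position.  Let \(\mathcal H\) be the space of
real trigonometric polynomials on \(\T^2\) of degree at most \(\Delta\) in each
angle.  Its members have arbitrary values and gradients at any \(k\le\Delta\)
distinct points.  Indeed, \(2-\cos(s-s_0)-\cos(t-t_0)\) vanishes to second order
at \((s_0,t_0)\) and is positive elsewhere.  Multiply these functions over all
the points but one, say \((s_1,t_1)\), and then multiply by \(1\),
\(\sin(s-s_1)\) or \(\sin(t-t_1)\).

For \(h\in\mathcal H\) and \(0\le k\le D+1\), let \(Z_k\) be the set of
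\((c,x_1,\ldots,x_k)\), with distinct \(x_j\in\T^2\), that satisfy
\begin{equation}\label{eq:contact}
    \Phi(c,x_j)=h(x_j),\qquad
    \nabla_x\Phi(c,x_j)=\nabla h(x_j)\qquad(1\le j\le k).
\end{equation}
By the interpolation property and parametric transversality, for almost every
\(h\) these \(3k\) equations have independent differentials along \(Z_k\), for
every such \(k\).  Fix an \(h\) with this property and with
\(0<h<\varepsilon\).  Along \(Z_k\), the differential of
\(\Phi(c,x_j)-h(x_j)\) has no \(x\)-component.  Hence the vectors
\(\nabla_c\Phi(c,x_j)\in\R^D\) are linearly independent.  In particular
\(Z_{D+1}\) is empty.  For \(k\le D\), the set \(Z_k\) is a manifold of
dimension \(D-k\).  Choose a common regular value \(c^*\) of the maps
\[
    \pi_k:Z_k\times\R^k\longrightarrow\R^D,\qquad
    \pi_k(c,x,\lambda)=c-\sum_{j=1}^k\lambda_j\nabla_c\Phi(c,x_j)
    \qquad(0\le k\le D).
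\]

Next we attach a solution to each component.  The set
\(\{c:\Phi(c,\cdot)\ge h\}\) is closed and contained in \(U\).  Its intersection
with \(U_i\) is therefore closed, and it contains \(c_i\).  Let \(c\) be a point
of this intersection nearest to \(c^*\), and put
\(S=\{x:\Phi(c,x)=h(x)\}\).  As in John's multiplier rule \cite{John}, the
origin lies in the convex hull of the compact set
\[
    \{c^*-c\}\cup\{\nabla_c\Phi(c,x):x\in S\}.
\]
Otherwise some vector would have positive inner product with all its members.
A short step in that direction would preserve \(\Phi\ge h\) and reduce the
distance to \(c^*\).  Carath\'eodory's theorem now gives a convex relation
\[
    \lambda_0(c^*-c)+\sum_{j=1}^k\lambda_j\nabla_c\Phi(c,x_j)=0
\]
with \(k\le D+1\) and distinct \(x_j\in S\).  Each \(x_j\) minimizes
\(\Phi(c,\cdot)-h\), so \eqref{eq:contact} holds.  Linear independence forces
\(k\le D\) and \(\lambda_0>0\).  Dividing by \(\lambda_0\) gives a point of
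\(\pi_k^{-1}(c^*)\), and permuting the indices gives \(k!\) distinct such
points.  Different components give different \(c\).  So the number of
components is at most
\[
    \sum_{k=0}^{D}\frac{|\pi_k^{-1}(c^*)|}{k!}.
\]

By the choices of \(h\) and \(c^*\), every point of \(\pi_k^{-1}(c^*)\) is a
nonsingular solution of the square system formed by \eqref{eq:contact} and
\(\pi_k=c^*\).  Write \(x_j=(s_j,t_j)\), and substitute
\[
    z_j=e^{\ii s_j},\qquad w_j=e^{\ii t_j},\qquad
    \lambda_j=\lambda_j'(z_jw_j)^\Delta .
\]
Multiply the three equations \eqref{eq:contact} at \(x_j\) by
\((z_jw_j)^\Delta\).  These operations preserve nonsingularity.  All \(D+3k\)
equations are now polynomial.  They have degree at most four in the \(D+k\)
variables \((c,\lambda')\), and at most \(4\Delta\) in the \(2k\) variables
\((z,w)\).  By the bihomogeneous B\'ezout bound for isolated solutions
\cite{MorganSommese},
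\[
    |\pi_k^{-1}(c^*)|
    \le\binom{D+3k}{2k}4^{D+k}(4\Delta)^{2k}
    \le2^{8D}(4\Delta)^{2k}.
\]
Finally, \((4\Delta)^{2k}/k!\) increases for \(0\le k\le D\).
\end{proof}

\begin{corollary}[Upper bounds]\label{cor:upper}
There is an absolute constant \(A\) such that each of our coefficient spaces has
at most \((Ad)^D\) chambers, and
\[
    |\Pcal_d|\le(Ad)^{3d+6},\qquad
    |\Rcal_d|\le(Ad)^{4d+5},\qquad
    |\Fcal_d|\le(Ad)^{6d+3}.
\]
\end{corollary}

\begin{proof}
We have \(3d\le D\le6d+3\).  Apply Theorem~\ref{thm:wall} with \(\Delta=10d\),
use \(D!\ge(D/e)^D\), and invoke Proposition~\ref{prop:chambers}.  For
\(\Pcal_d\), pass to the odd member of \(\{d,d+1\}\).  For \(\Rcal_d\), sum
over the degrees up to \(d\).
\end{proof}

\section{Linking numbers in a branched cover}\label{sec:cover}

To distinguish knots we place them in a fixed submanifold of \(S^3\).  Inside
the open unit ball of \(\R^3\), take two disjoint closed balls and drill a
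figure-eight-knotted tunnel through each.  What remains of them are two copies
\(E_1,E_2\) of the figure-eight knot exterior.  Let \(\Sigma_i\) be a cooriented
cross-sectional disk of the \(i\)-th tunnel, and put
\[
    Y=S^3\setminus\operatorname{int}(E_1\cup E_2),\qquad
    \Omega=Y\setminus(\Sigma_1\cup\Sigma_2).
\]
Let \(O\subset\Omega\) be the complement in \(S^3\) of the closed unit ball.
Both \(O\) and \(\Omega\) are simply connected.  For any base point in \(O\),
the group \(\pi_1(Y)\) is free on two letters \(a,b\), which record the signed
crossings of \(\Sigma_1,\Sigma_2\).  Let \(\ell_i\subset\partial E_i\) be the
longitude, the essential simple curve that is null-homologous in \(E_i\).  With
suitable orientations, \(\ell_1\) and \(\ell_2\) are conjugate to \(a\) and
\(b\).

Fix integers \(n,\nu\ge2\), and put
\[
    G=\langle a,b\mid a^n,\ b^\nu\rangle,\qquad w=a^nb^\nu\in\pi_1(Y).
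\]
Let \(\widetilde Y\to Y\) be the regular cover with deck group \(G\), and fix a
lift \(\widetilde\Omega\) of \(\Omega\).  The boundary components of
\(\widetilde Y\) are tori.  Fill each with a solid torus whose meridian is the
lift of \(\ell_1^n\) or \(\ell_2^\nu\).  The conjugates of \(a^n\) and \(b^\nu\)
generate \(\pi_1(\widetilde Y)\), so the resulting oriented three-manifold \(W\)
is simply connected.  Disjoint loops in \(W\) therefore have a well-defined
linking number.

Call a loop \(f\) in \(\operatorname{int}Y\) \emph{admissible} if it is based in
\(O\) and represents \(w\).  Since \(w=1\) in \(G\), its lift \(\widetilde f\)
starting in \(\widetilde\Omega\) is closed.  Set
\[
    \Lambda_f(g)=\lk_W(\widetilde f,\ g\widetilde f)
\]
whenever these two loops are disjoint.  The loop \(f\) need not be embedded.  If
it is, then \(\Lambda_f\) is defined on all of \(G\setminus\{1\}\).

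\begin{proposition}[The knot type almost determines \(\Lambda\)]
\label{prop:ambiguity}
There is an absolute constant \(C\) such that the admissible tame knots of any
one type, of crossing number \(\kappa\), give at most \(C(\kappa+1)^2\)
different functions \(\Lambda_f\).
\end{proposition}

\begin{proof}
An admissible knot has nonzero winding number in each solid torus
\(S^3\setminus\operatorname{int}E_i\).  Hence both tori \(\partial E_i\) are
incompressible in its exterior.  The \(E_i\) have hyperbolic interiors, so they
are pieces of a JSJ decomposition of that exterior.  This decomposition is
unique up to isotopy; see \cite{Budney}.  It has \(O(\kappa+1)\) pieces.
Indeed, the exterior has a triangulation with \(O(\kappa+1)\) tetrahedra
\cite{HassLagariasPippenger}, and the Kneser--Haken bound on disjoint nonparallel
incompressible tori is linear in the number of tetrahedra \cite{Jaco}.

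Carry each admissible knot of the given type to one reference knot, by an
orientation-preserving homeomorphism that takes \(E_1,E_2\) to pieces of a fixed
JSJ decomposition.  There are \(O((\kappa+1)^2)\) possible ordered pairs of
pieces.  It suffices to show that each pair accounts for at most two functions.

If \(f\) and \(f'\) give the same pair, there is an orientation-preserving
homeomorphism of \(S^3\) that preserves each \(E_i\) and takes the first knot to
the second.  After sliding along the knot, it matches the base points.  It
preserves each \(\ell_i\) up to isotopy and sign.  So it induces an automorphism
\(\psi\) of the free group such that
\begin{equation}\label{eq:psi}
    \psi(a)\sim a^{\pm1},\qquad \psi(b)\sim b^{\pm1},\qquad \psi(w)=w^{\pm1},
\end{equation}
where \(\sim\) denotes conjugacy.  Thus \(\psi\) descends to \(G\).  The
homeomorphism lifts to \(\widetilde Y\) and extends over \(W\).  A suitable lift
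takes \(g\widetilde f\) to \(\psi(g)\widetilde{f'}\) for every \(g\), preserving
the orientations of all these loops or reversing all of them.  Hence
\(\Lambda_{f'}\circ\psi=\Lambda_f\).

The automorphisms satisfying \eqref{eq:psi} form a group.  Abelianization shows
that the three signs agree, so those with all signs positive form a subgroup of
index at most two.  By Nielsen's theorem, an automorphism of a free group of
rank two that acts trivially on the abelianization is inner
\cite[Proposition I.4.5]{LyndonSchupp}.  If it also fixes \(w\), it is
conjugation by a power of \(w\), because \(w\) is not a proper power.  Such a
conjugation is trivial on \(G\).  So at most two automorphisms of \(G\) arise.
\end{proof}

\section{A matching lower bound}

We treat the three families together, using trigonometric polynomials of degree
at most \(N\) on an interval \([0,L]\).  The number \(r\) counts the coordinate
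functions that are allowed to vary.
\[
\begin{array}{c|ccc}
    \text{family} & N & L & r\\ \hline
    \Pcal_d & 2\lfloor d/2\rfloor & \pi & 3\\
    \Rcal_d & \lfloor d/2\rfloor & 2\pi & 4\\
    \Fcal_d & d & 2\pi & 3
\end{array}
\]
In the first row we will substitute \(x=\cos\theta\).  In the second we will use
a quotient \(P/Q\) of trigonometric polynomials, which is a rational curve given
by forms of degree \(2N\).

Our curves spend almost all their time running many laps around a fixed core
loop.  Small displacements from the core store the data.  The remaining time is
used to lay thin rods across the core, at finely spaced heights, against which
the displacements are measured.

\begin{lemma}[A core with independent measurements]\label{lem:core}
For every sufficiently large \(m\) there is a trigonometric polynomial embedding
\(\gamma:\T\to\R^3\cap\operatorname{int}Y\) of degree \(m\) with the following
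properties.
\begin{enumerate}
    \item It misses \(\Sigma_2\) and crosses \(\Sigma_1\) once, transversally
    and positively.  The point \(o=\gamma(0)\) has first coordinate greater
    than \(3\).
    \item Let \(V\) be the space of pairs \((q,p):\T\to\R\times\R^3\) of
    trigonometric polynomials of degree at most \(m-1\), with \(q=0\) if
    \(r=3\).  Put \(\mu=\dim V=r(2m-1)\).  There are parameters
    \(s_1,\ldots,s_\mu\in[0,2\pi)\) with \(\gamma(s_k)\notin\Sigma_1\), and
    linear forms \(\zeta_k\) on \(\R^3\) with \(\zeta_k(\gamma'(s_k))=0\), such
    that the functionals
    \[
        (q,p)\longmapsto\zeta_k\bigl(p(s_k)-q(s_k)\gamma(s_k)\bigr)
        \qquad(1\le k\le\mu)
    \]
    form a basis of \(V^*\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth embedded loop with the first property and approximate it in
\(C^1\).  Write the approximation as \(\gamma=\sum_{|j|\le m}\gamma_jz^j\), with
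\(z=e^{\ii s}\).  After a generic perturbation of the coefficients, \(\gamma_m\)
and \(\gamma_{m-1}\) are linearly independent over \(\C\).  We may also assume
that the components of \(\gamma'=d\gamma/ds\) have no common zero in \(\C^*\).
For this it suffices that a resultant be nonzero, and the pair \(\cos ms\),
\(\sin ms\) shows that the resultant does not vanish identically.

Suppose that \((q,p)\in V\) is annihilated by every functional of the stated
form.  Then \((p-q\gamma)\times\gamma'=0\) identically.  The components of
\(\gamma'\) generate the unit ideal of \(\C[z,z^{-1}]\), so
\[
    p=q\gamma+\beta\gamma'
\]
for a Laurent polynomial \(\beta\), necessarily real on the unit circle.
Suppose \((q,\beta)\ne0\), and let \(j\ge0\) be the largest exponent occurring
in \(q\) or \(\beta\).  The coefficient of \(z^{j+m}\) in \(p\) vanishes, so
\(q_j+\ii m\beta_j=0\).  If \(j=0\), then \(q_j,\beta_j\) are real, so both
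vanish.  If \(j\ge1\), the coefficient of \(z^{j+m-1}\) vanishes as well.  Its
\(\gamma_{m-1}\)-component gives \(q_j+\ii(m-1)\beta_j=0\), and again
\(q_j=\beta_j=0\).  Both cases contradict the choice of \(j\).  Thus \(q=0\) and
\(p=0\).  The functionals therefore span \(V^*\), and we select a basis.
\end{proof}

Fix \(m\), the data of Lemma~\ref{lem:core}, and \(0<\delta<1/10\).  Let
\(u_1,\ldots,u_\mu\) be the dual basis of \(V\).  From now on \(N\to\infty\), and
implied constants depend only on choices that are independent of \(N\).  Put
\[
    \sigma=\frac1{L-4\delta},\qquad
    n=\left\lfloor\frac{(1-\delta)N}{2\pi\sigma m}\right\rfloor,\qquad
    M=\lfloor N^{1-\delta}\rfloor,\qquad
    \nu=\mu M+1,\qquad
    \eta=N^{-2}.
\]
We use Section~\ref{sec:cover} with these values of \(n\) and \(\nu\).

\paragraph{The rods.}
For each \(k\), choose affine coordinates \((X_k,Y_k,Z_k)\) centered at
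\(x_k=\gamma(s_k)\), such that \(\gamma'(s_k)=\partial/\partial X_k\) and \(Z_k\)
has linear part \(\zeta_k\).  Fix a point \(o'\in O\cap\R^3\) off the core.  By
general position there is a smooth loop \(\beta_k\) in
\(\R^3\cap\operatorname{int}Y\), based at \(o'\) and stationary near its ends,
with these properties.  It misses \(\Sigma_1\).  It crosses \(\Sigma_2\) once,
transversally and positively.  Afterwards it runs along a short segment of the
\(Y_k\)-axis through \(x_k\), and this passage is its only meeting with the core.

Using a fixed bump function supported in that passage, let \(\beta_{k,h}\) be
the loop in which the middle part of the segment is translated by
\(h\,\partial/\partial Z_k\).  We call the translated part the \emph{rod} at
height \(h\).

\paragraph{The base loop.}
Fix a smooth nondecreasing \(\varphi:\R\to[0,1]\) that equals \(0\) for
\(\theta\le\delta\) and \(1\) for \(\theta\ge L-2\delta\), with
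\(\varphi'\le\sigma\) everywhere and \(\varphi'=\sigma\) on
\([2\delta,L-3\delta]\).  Put \(t(\theta)=2\pi n\varphi(\theta)\).  Then
\begin{equation}\label{eq:speed}
    0\le m\,t'(\theta)\le(1-\delta)N.
\end{equation}
Define a smooth loop \(F:[0,L]\to\R^3\) as follows.  On \([0,L-2\delta]\) put
\(F=\gamma\circ t\).  Divide \([L-2\delta,L-\delta]\) into thirds.  On the first
third, follow a fixed path in \(O\cap\R^3\) from \(o\) to \(o'\), stationary near
its ends.  On the second, spend equal times on the \(\mu M\) loops
\[
    \beta_{k,\ \eta(j-1/2)/M}\qquad(1\le k\le\mu,\ 1\le j\le M),
\]
and then on one extra copy of \(\beta_1\).  On the last third, return along the
fixed path.  On \([L-\delta,L]\) put \(F=o\).  For large \(N\), the loop \(F\) is
admissible.

\paragraph{The data.}
Fix a smooth cutoff \(\chi\), supported in \([2\delta,L-3\delta]\) and equal to
\(1\) on \(J=[3\delta,L-4\delta]\).  Let \(I\) be the set of integers \(i\) with
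\([2\pi(i-1),2\pi(i+2)]\subset t(J)\).  Then \(I\subset\{1,\ldots,n-2\}\), and
\begin{equation}\label{eq:laps}
    |I|=\frac{(1-\delta)(L-7\delta)}{2\pi m}\,N+O(1).
\end{equation}
For an array \(y=(y_{k,i})\in[0,1]^{\{1,\ldots,\mu\}\times I}\), put
\[
    B(t)=\left(\frac{\sin(t/2)}{n\sin(t/2n)}\right)^2,\qquad
    g_k(t)=\sum_{i\in I}y_{k,i}\,B(t-s_k-2\pi i).
\]
The rescaled Fej\'er kernel \(B\) has frequencies \(l/n\) with \(|l|<n\).  It
equals \(1\) on \(2\pi n\Z\) and vanishes on the rest of \(2\pi\Z\), and its
\(n\) translates by multiples of \(2\pi\) sum to \(1\).  Hence
\(g_k(s_k+2\pi i)=y_{k,i}\) and \(0\le g_k\le1\).  Bernstein's inequality gives
\(|g_k'|\le1\).  Define
\[
    (q_y,p_y)=\sum_{k=1}^{\mu}g_ku_k,\qquad
    Q_y=1+\eta\chi\cdot(q_y\circ t),\qquad
    P_y=F+\eta\chi\cdot(p_y\circ t),\qquad
    f_y=\frac{P_y}{Q_y}.
\]
Then \(f_y=F+O(\eta)\) is admissible.  The function \(v_y=p_y-q_y\gamma\) is
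bounded in \(C^1\) as a function of \(t\), uniformly in \(y\) and \(N\).  By the
choice of the dual basis,
\begin{equation}\label{eq:displacement}
    f_y=\gamma(t)+\eta v_y(t)+O(\eta^2)\quad\text{on }J,
    \qquad
    \zeta_k\bigl(v_y(s_k+2\pi i)\bigr)=y_{k,i}.
\end{equation}

\begin{lemma}[Realization within the degree]\label{lem:realization}
For large \(N\) and every \(y\), there is an admissible knot \(K_y\) in the
required family, of degree at most \(d\), with the following property.  In the
rational and Fourier cases, \(K_y\) is uniformly within \(O(N^{-10})\) of
\(f_y\).  In the polynomial case this holds for \(x=\cos\theta\) with
\(\delta\le\theta\le\pi-\delta\), and the rest of \(K_y\) lies in \(O\).
\end{lemma}

\begin{proof}
Extend \(Q_y-1\) and \(P_y-o\) by zero to smooth functions on \(\T\).  We claim
that their Fourier coefficients at frequencies \(|\xi|>N\) have absolute sum
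\(O_A(N^{-A})\) for every \(A\).  There are three contributions.

The function \(\gamma\circ t-o\) is a fixed linear combination of the functions
\(e^{\ii lt(\theta)}-1\) with \(|l|\le m\).  By \eqref{eq:speed}, the phase
\(lt(\theta)/\xi-\theta\) has derivative at least \(\delta\) in absolute value.
Its derivatives of each order are uniformly bounded.  Repeated integration by
parts on \(\T\) bounds the coefficient at \(\xi\) by \(O_A(|\xi|^{-A})\).

The part of \(F-o\) supported in \([L-2\delta,L-\delta]\) has \(A\)-th
derivative \(O_A(M^A)\).  Its coefficient at \(\xi\) is \(O_A((M/|\xi|)^A)\), and
\(M\le N^{1-\delta}\).

On the support of \(\chi\), the function \(t\) is affine.  The remaining terms
are therefore sums of \(O(N)\) functions \(\chi(\theta)e^{\ii\omega\theta}\)
with bounded coefficients.  Here \(|\omega|\le(1-\delta)N\), by \eqref{eq:speed}
and because all frequencies of \(g_ku_k\) are less than \(m\) in absolute value.
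Each such function has coefficient \(O_A(|\xi|^{-A})\) at \(\xi\).  Since \(A\)
is arbitrary, the claim follows.

In the rational and Fourier cases, truncate \(P_y\) and \(Q_y\) at degree \(N\),
and apply Lemma~\ref{lem:generic} with a perturbation smaller than \(N^{-10}\).
Note that \(Q_y=1\) in the Fourier case.

In the polynomial case, let \(S\) be the truncation of \(P_y-o\).  The even
function \(o+S(\theta)+S(-\theta)\) equals \(p(\cos\theta)\) for a polynomial
\(p\) of degree at most \(N\).  It is within \(O(N^{-10})\) of \(f_y\) on
\([0,\pi]\).  We must still control \(p\) outside \([-1,1]\).  Put
\(c=\cos\delta\), let \(T_N\) be the Chebyshev polynomial, and add
\[
    c^{N/2}\,T_N(x/c)
\]
to the first coordinate \(p_1\).  Recall that \(N\) is even.  For \(|x|\le c\)
the added term is exponentially small.  For \(c\le|x|\le1\) it is positive, and
\(p\) is close to \(o\), so the new first coordinate exceeds \(2\).  For
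\(|x|\ge1\), Chebyshev's extremal inequality gives
\(|p_1(x)|\le T_N(x)\max_{[-1,1]}|p_1|\).  Moreover \(T_N(x)/x^N\) increases on
\([1,\infty)\), as one sees by pairing opposite roots.  So
\(T_N(x/c)\ge c^{-N}T_N(x)\), and the new first coordinate is at least
\[
    \bigl(c^{-N/2}-O(1)\bigr)T_N(x)\ge2|x|.
\]
A small perturbation from Lemma~\ref{lem:generic} keeps the part \(|x|\ge c\)
inside \(O\) and makes the curve an embedding.  In all three cases the resulting
knot represents the same word as \(f_y\).
\end{proof}

\begin{lemma}[Reading the data]\label{lem:reading}
For large \(N\), the functions \(\Lambda_{K_y}\) are pairwise distinct as \(y\)
ranges over the arrays with entries in \(\{0,1/M,\ldots,1\}\).
\end{lemma}

\begin{proof}
Let \(y\ne y'\).  After exchanging them if necessary, there are \(k,i,j\) with
\[
    y_{k,i}<\frac{j-1/2}{M}<y'_{k,i}.
\]
Let \(F_0\) be the base loop with all rod heights set to zero.  Its lift
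\(\widetilde F_0\) passes through the sheets
\[
    \widetilde\Omega,\ a\widetilde\Omega,\ \ldots,\ a^{n-1}\widetilde\Omega,\
    \widetilde\Omega,\ b\widetilde\Omega,\ \ldots,\ b^{\nu-1}\widetilde\Omega,\
    \widetilde\Omega
\]
in this order.  The passage over \(x_k\) at time \(t=s_k+2\pi i\) lies in a sheet
\(u\widetilde\Omega\) with \(u\in\{a^i,a^{i+1}\}\).  The rod with index \((k,j)\)
lies in a sheet \(u'\widetilde\Omega\) with \(u'=b^l\), \(1\le l\le\nu-1\).  Both
\(u\) and \(u'\) are nontrivial.  Put \(g=uu'^{-1}\).

We first locate the near-meetings of \(\widetilde F_0\) and
\(g\widetilde F_0\), in the lifted Euclidean metric.  Only the core laps come
near \(\Sigma_1\).  If both loops came near the same lift of \(\Sigma_1\), we
would therefore have \(g\in\langle a\rangle\).  Similarly, a common lift of
\(\Sigma_2\) would give \(g\in\langle b\rangle\).  Neither holds.  So two nearby
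points, one on each loop, lie in a common sheet
\(u_1\widetilde\Omega=gu_2\widetilde\Omega\), where
\(u_1,u_2\in\langle a\rangle\cup\langle b\rangle\).  The normal form in the free
product \(G\) forces \(u_1=u\) and \(u_2=u'\).  In this sheet the first loop
consists of one lap of the core.  The second consists of the end of
\(\beta_k\) and the beginning of the next rod loop.  These arcs meet only over
\(x_k\).  They come from a finite list of compact arcs that does not depend on
\(N\).  Hence, outside any fixed neighborhood of this one meeting, the distance
between the two lifted loops is bounded below independently of \(N\).

Consider the homotopy from \(f_y\) to \(f_{y'}\) obtained by interpolating the
arrays linearly.  It stays within \(O(\eta)\) of \(F_0\).  So a lift and its
\(g\)-translate can meet only where a short arc near \(t=s_k+2\pi i\) crosses the
stationary rod
\[
    X_k=0,\qquad Z_k=\eta(j-1/2)/M.
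\]
Write \(t=s_k+2\pi i+\tau\), with \(\tau\) in a small fixed interval about zero.
By \eqref{eq:displacement} and \(\zeta_k(\gamma'(s_k))=0\), the arc of \(f_y\)
satisfies
\[
    X_k=\tau+O(\tau^2+\eta),\qquad
    Z_k=\eta y_{k,i}+O(\tau^2+\eta|\tau|+\eta^2).
\]
Thus it runs from \(X_k<0\) to \(X_k>0\).  Whenever \(|X_k|\le\eta\), we have
\(\tau=O(\eta)\), and so \(Y_k=O(\eta)\) and \(Z_k=\eta y_{k,i}+O(\eta^2)\).  The
same estimates hold along the homotopy.  Since \(\eta=o(1/M)\), the arc of
\(f_y\) crosses the plane \(X_k=0\) only below the rod, and the arc of \(f_{y'}\)
only above it.  Both keep a distance from the rod of at least a constant times
\(\eta/M\ge N^{-3}\).  Projecting along the rod shows that the homotopy has
algebraic intersection number \(\pm1\) with it.  Consequently
\[
    \Lambda_{f_y}(g)-\Lambda_{f_{y'}}(g)=\pm1.
\]

The errors in Lemma~\ref{lem:realization} are \(o(N^{-3})\), so they do not
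change these two linking numbers.  In the polynomial case we must also contract
the tails inside \(O\).  Their lifts move in \(\widetilde\Omega\) and in
\(g\widetilde\Omega\).  Each of these sheets is missed by the other loop, because
\(g\notin\langle a\rangle\cup\langle b\rangle\).  Hence
\(\Lambda_{K_y}(g)\ne\Lambda_{K_{y'}}(g)\).
\end{proof}

\begin{theorem}[Sharp growth exponents]\label{thm:main}
As \(d\to\infty\),
\[
    \log|\Pcal_d|\sim3d\log d,\qquad
    \log|\Rcal_d|\sim4d\log d,\qquad
    \log|\Fcal_d|\sim6d\log d.
\]
The lower bounds hold already for satellite knots, contained in
\(\R^3\subset\RP^3\) in the rational case.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:upper} gives the upper bounds.

Each \(K_y\) is a satellite of the figure-eight knot.  The crossings in a regular
projection of \(K_y\) are singular points of an irreducible plane curve of degree
at most \(2N\), so there are \(O(N^2)\) of them.  By
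Proposition~\ref{prop:ambiguity} and Lemma~\ref{lem:reading}, any one knot type
in \(S^3\) occurs for only \(O(N^4)\) of the \((M+1)^{\mu|I|}\) arrays.  By
\eqref{eq:laps}, the logarithm of the number of types is at least
\[
    \mu|I|\log M-O(\log N)
    =\left(\frac{r(2m-1)(1-\delta)^2(L-7\delta)}{2\pi m}+o(1)\right)N\log N.
\]
As \(m\to\infty\) and \(\delta\to0\), the constant tends to \(rL/\pi\).  The
three rows of the table give \(rLN/\pi\sim3d\), \(4d\) and \(6d\).

In the rational case we must check that distinct types stay distinct in
\(\RP^3\).  The preimage of an affine knot in the double cover \(S^3\) consists
of two copies of that knot, with the same handedness.  An isotopy in \(\RP^3\)
lifts to \(S^3\), so it preserves the type of these copies.
\end{proof}

\begin{remark}[Chambers versus knot types]
Corollary~\ref{cor:upper} bounds chambers from above, while
Theorem~\ref{thm:main} bounds knot types from below.  Thus the total number of
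chambers in degrees at most \(d\) has the same logarithmic asymptotics as the
number of knot types.  This does not bound the number of chambers that carry one
particular knot.
\end{remark}

Koseleff--Pecker showed that every knot has a polynomial representative
\((T_a,T_b,p)\), where \(T_a,T_b\) are Chebyshev polynomials of coprime degrees
\cite{KoseleffPecker}.  We say that such a representative lies over a Chebyshev
diagram.  The sharp constants give a lower bound for the cost of this normal
form, and for the cost of changing models.

\begin{corollary}[Comparison of degrees]
Fix \(0<\varepsilon<1/2\).
\begin{enumerate}
    \item The proportion of \(\Pcal_d\) that has a representative of degree at
    most \((3-\varepsilon)d\) over a Chebyshev diagram tends to zero.
    \item For large \(d\), some knot in \(\R^3\) is a rational knot of degree at
    most \(d\), but has no polynomial representative of degree at most
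    \((4/3-\varepsilon)d\) and no Fourier representative of degree at most
    \((2/3-\varepsilon)d\).
\end{enumerate}
\end{corollary}

\begin{proof}
In degree at most \(k\) there are at most \(k^2\) Chebyshev diagrams.  Each has
\((a-1)(b-1)/2\le k^2\) crossings \cite{KoseleffPecker}.  Every over/under choice
is the sign of a linear form in the \(k+1\) coefficients of \(p\).  Counting the
regions of a hyperplane arrangement gives at most
\[
    k^2\sum_{j=0}^{k+1}\binom{k^2}{j}=k^{(1+o(1))k}
\]
knot types.  Take \(k=\lfloor(3-\varepsilon)d\rfloor\) and compare with
Theorem~\ref{thm:main}.  For the second assertion, there are \(d^{(4+o(1))d}\)
types of affine rational knots, while the two competing families have
\(d^{(4-3\varepsilon+o(1))d}\) and \(d^{(4-6\varepsilon+o(1))d}\) members.
\end{proof}

\section{Scope and further directions}

The upper bounds have the form \(d^D\) times an exponential factor.  The lower
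bounds are less precise, because the degree \(m\) of the core is held fixed
while \(d\) grows.  We therefore determine the leading term of each logarithm,
but not the term of order \(d\).

\begin{question}[Exponential precision]
Is \(|\Pcal_d|\ge(cd)^{3d}\) for some \(c>0\)?  Do the corresponding bounds hold
for \(\Rcal_d\) and \(\Fcal_d\)?
\end{question}

Both halves of the proof use a parametrization of the curve by a circle or a
line.  They do not treat real algebraic space curves of positive genus, whose
moduli supply further parameters.  The lower bound also relies on two essential
tori in the knot exterior, and so says nothing about hyperbolic knots.

\begin{question}[Hyperbolic knots]
Do the hyperbolic knots in \(\Pcal_d\) already number \(d^{(3+o(1))d}\)?
\end{question}

\end{document}
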